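# Material sets from arbitrary well-pointed Heyting pretoposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman constructed a material set theory from any constructively well-pointed Π-pretopos with a natural numbers object, and showed that structural axioms transfer to their material counterparts. We remove both the Π and the natural numbers hypotheses while keeping every transfer clause. We obtain an equivalence of theories at this level, and show that no construction can keep Mostowski's principle unconditionally. We also settle three further questions from his paper. Having enough projectives does not give the material presentation axiom, structural replacement does not imply collection, and material replacement does not imply structural replacement.

## 1. Introduction

### Previous results

Cole, Mitchell and Osius [C, Mi, O] built membership-based ("material") set theories from classical well-pointed toposes. The most general constructive version I know is Shulman's [S, Theorem 8.18]. It starts from a constructively well-pointed **Π-pretopos with a natural numbers object** (NNO). The well-founded extensional accessible pointed graphs then form a material set theory $\mathbb V$, and further structural axioms transfer to $\mathbb V$. Shulman leaves the following questions open [S, §§7–8].

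1. Can such a construction work under weaker assumptions?
2. If the category has enough projectives, does $\mathbb V$ satisfy the presentation axiom?
3. Does structural replacement imply structural collection?
4. Does material replacement imply structural replacement? He suspects not.

To my knowledge these have remained open. Related constructions have different hypotheses or conclusions. Awodey and Warren [AW] start from a Heyting pretopos, but obtain a set theory with atoms in an external category of ideals. Helfer [H] starts from a 2-topos. Simpson's interpretation of sets as trees [Si, VII.3] is classical and uses $\mathsf{ATR}_0$. Frittaion and Genovesi [FG] study collapse and bisimulation axioms over weak classical theories. Friedman and Ščedrov [FS] proved that intuitionistic material replacement does not imply collection; see also Goodman [G].

### The theories

We use the language and axioms of [S]. Logic is intuitionistic unless stated otherwise.

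**HP** is the theory of a Heyting pretopos in which $1$ is a strong generator and is projective, indecomposable and nonempty. We call objects *sets* and maps $1\to X$ *elements*. In HP one can reason with elements and form finite products, disjoint sums and quotients. Total single-valued relations define functions. Separation holds for *bounded* formulas, those that quantify only over elements [S, 4.7, 5.1]. An NNO is always parametrized.

A *context* $\Theta$ is a finite list of sets, together with functions among them and the parameter sets. A *family* $(\Theta_i)_{i\in I}$ is such a diagram in the slice over $I$. Formulas may have arbitrary parameters.

* *Collection* gives the following [S, 7.5]. If $\forall u\in U\,\exists\Theta\,\varphi(u,\Theta)$, there are a surjection $p:I\to U$ and a family with $\varphi(p(i),\Theta_i)$ for all $i$. *Collection of sets* is the case where $\Theta$ is one set.
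* *Replacement of contexts* (RC) says that if the witness for each $u$ exists and is unique up to unique isomorphism, then there is a family of witnesses over $U$. Collection implies RC [S, 7.6].

The material theory **B** consists of extensionality, empty set, pairing, union, $\Delta_0$-separation, foundation ($\in$-induction for $\Delta_0$ formulas), transitive closures, and the following rudimentary closure scheme (cf. [Ma]).

> **(Rud)** For $\Delta_0$ formulas $\varphi$, the set $\{\{y\in b:\varphi(y,x_1,\dots,x_n)\}:x_1,\dots,x_n\in a\}$ exists.

*Mostowski's principle* says that every well-founded extensional relation is isomorphic to a transitive set. *Presentation* says that every set is the image of a projective set. $\mathrm{IZF}_R$ is IZF with replacement in place of collection. We write $\mathrm{Set}(W)$ for the category of sets of a material universe $W$.

### New results

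**Theorem 1.** There is an interpretation $\mathbb V^*$ of B in HP with the following properties.

(a) Each structural axiom on the left implies that $\mathbb V^*$ satisfies the axiom on the right.

| Structural | Material |
|---|---|
| NNO | infinity |
| NNO and full induction | infinity and full induction |
| cartesian closure | exponentiation |
| fullness | fullness |
| power objects | power set |
| full separation | full separation |
| collection | (strong) collection |
| RC | replacement |
| Booleanness | $\Delta_0$ excluded middle |
| classical logic | classical logic |
| choice | choice |
| extensional well-founded induction | set-induction |

(b) $\mathbb V^*$ satisfies Mostowski's principle under any one of these hypotheses: (i) full separation; (ii) power objects; (iii) Π and an NNO; (iv) RC and extensional well-founded induction.

(c) In case (iii), $\mathbb V^*$ is isomorphic to Shulman's $\mathbb V$.

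Thus Theorem 1 contains [S, Theorem 8.18] and answers Question 1. The construction uses only the *tame* graphs, which can be compared with every well-founded extensional graph. HP alone proves that they have enough closure properties.

**Theorem 2.** (a) The interpretations Set and $\mathbb V^*$ are mutually inverse, up to isomorphism and equivalence, between

* B + Mostowski's principle, and
* HP + "every well-founded extensional graph is tame" + "every set embeds in such a graph".

This remains true after adding any selection of rows of the table other than the replacement row.

(b) B + Mostowski's principle + infinity + classical logic is not interpretable in HP + NNO + choice + classical logic.

By (b), no other construction could satisfy Theorem 1(a) and also give Mostowski's principle unconditionally.

**Theorem 3.** Assume ZF is consistent.

(a) HP + power objects + NNO + separation + collection + enough projectives is consistent with the statement "in $\mathbb V$, some subset of $\mathcal P\mathcal P(1)$ is not the image of a projective set".

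(b) HP + power objects + NNO + separation + classical logic + RC does not prove collection of sets.

(c) $\mathrm{IZF}_R$ does not prove that its category of sets satisfies RC.

So Questions 2–4 have negative answers. Part (c) strengthens the Friedman–Ščedrov independence result, because collection implies RC. Since $\mathrm{IZF}_R$ proves B and Mostowski's principle, it also shows that the exception in Theorem 2(a) is necessary.

## 2. Tame graphs

We work in HP. A *graph* is a set $X$ with a relation $\prec$. If $x\prec y$, then $x$ is a *child* of $y$. An *initial segment* is a subset closed under taking children. A subset is *inductive* if it contains each node all of whose children it contains.

A graph is *well-founded* if every inductive subset is the whole graph. It is *extensional* if nodes with the same children are equal. We write *ewf* for "extensional and well-founded". Initial segments of ewf graphs are ewf [S, 8.6, 8.13].

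For graphs $X,Y$ and $R\subseteq X\times Y$, define
$$\Phi(R)(x,y)\iff \big(\forall x'\prec x\ \exists y'\prec y\ R(x',y')\big)\wedge\big(\forall y'\prec y\ \exists x'\prec x\ R(x',y')\big).$$
Call $R$ a *bisimulation* if $R\subseteq\Phi(R)$, and a *comparison* if $R=\Phi(R)$. Identities, converses and composites of bisimulations are bisimulations.

A *simulation* is a function whose graph is a bisimulation. Equivalently, it maps the children of each node onto the children of its image. Images and preimages of initial segments under simulations are initial segments.

**Lemma 2.1.** (a) If $X$ is well-founded, a comparison between $X$ and $Y$ is the same thing as a greatest bisimulation. In particular it is unique.

(b) Every bisimulation on an ewf graph is contained in equality. Hence ewf graphs have no nontrivial automorphisms, and a bisimulation between ewf graphs is an isomorphism between initial segments.

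*Proof.* (a) If $R$ is a comparison and $B$ a bisimulation, then $\{x:\forall y\,(B(x,y)\to R(x,y))\}$ is inductive. So $B\subseteq R$. Conversely, if $R$ is the greatest bisimulation, then $\Phi(R)$ is a bisimulation by monotonicity, so $\Phi(R)=R$.

(b) Extensionality says that equality is a comparison, which gives the first claim. For a bisimulation $B$ between ewf graphs, apply this to $B^{-1}B$ and $BB^{-1}$. It follows that $B$ is a partial bijection. The bisimulation condition then says that its domain and range are initial segments and that it preserves and reflects $\prec$. ∎

An *ancestry relation* on $X$ is a relation $\le$ such that, for each $y$, the set ${\downarrow}y=\{x:x\le y\}$ is the least initial segment containing $y$. It is unique if it exists, and satisfies
$${\downarrow}y=\{y\}\cup\bigcup_{z\prec y}{\downarrow}z.\tag{1}$$

**Definition.** A graph is *tame* if it is ewf, has an ancestry relation, and has a comparison with every ewf graph.

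**Lemma 2.2.**

(a) The empty graph is tame, and so is every initial segment of a tame graph.

(b) Let $Z$ be well-founded, with an ancestry relation and with comparisons with itself and with every ewf graph. Then there is a simulation from $Z$ onto a tame graph.

(c) Any two tame graphs embed as initial segments in one tame graph.

(d) Let $X$ be tame and $A\subseteq I\times X$. There are a tame graph $Y$ containing $X$ as an initial segment and a function $q:I\to Y$ such that the set of children of $q(i)$ is $A_i$.

*Proof.* (a) The empty case is trivial. For an initial segment, restrict the ancestry relation and the comparisons.

(b) The self-comparison $\sim$ is the greatest bisimulation, so it is an equivalence relation. Let $q:Z\to\bar Z$ be its quotient. Declare the children of $q(z)$ to be the $q(z')$ with $z'\prec z$. This is well defined because $\sim$ is a bisimulation, and it makes $q$ a simulation.

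Preimages of inductive subsets are inductive, so $\bar Z$ is well-founded. If $q(z)$ and $q(w)$ have the same children, then $\Phi(\sim)(z,w)$, so $z\sim w$. Thus $\bar Z$ is extensional.

The set $q[{\downarrow}z]$ is the least initial segment containing $q(z)$, so the image of $\le$ is an ancestry relation. A comparison of $Z$ with $W$ is invariant under $\sim$, since it is a greatest bisimulation. It therefore descends to a comparison of $\bar Z$ with $W$.

(c) The disjoint sum of the two graphs satisfies the hypotheses of (b): assemble the required relations summand by summand. Now use Lemma 2.1(b).

(d) For $z\in X+I$, let $c(z)\subseteq X$ be the set of children of $z$ if $z\in X$, and $A_z$ if $z\in I$. Let $Y$ be the quotient of $X+I$ by the bounded relation $c(z)=c(z')$. By extensionality $X\to Y$ is injective, so we regard $X$ as a subset of $Y$. Declare the set of children of $[z]$ to be $c(z)$, and put $q(i)=[i]$.

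The graph $Y$ is extensional. An inductive subset of $Y$ contains $X$. Since all children lie in $X$, it is then all of $Y$. Formula (1) extends the ancestry relation from $X$ to $Y$.

Let $R$ be a comparison of $X$ with $W$, and compute $R'=\Phi(R)$ in $Y\times W$. It agrees with $R$ on $X\times W$. Since all children lie in $X$, we get $\Phi(R')=\Phi(R)=R'$. ∎

RC has the following consequence, which we call *gathering*. Given $A\to I$, suppose that each fibre $A_i$ has exactly one subset satisfying a formula $\theta(i,-)$. Then some subset of $A$ has these subsets as its fibres. Indeed, a monomorphism into $A$ with a prescribed image is unique up to unique isomorphism.

**Lemma 2.3.** Assume RC. The sum $Z$ of a family $(X_i)_{i\in I}$ of tame graphs has a simulation to a tame graph.

*Proof.* An inductive subset of $Z$ meets each $X_i$ in an inductive subset, so $Z$ is well-founded. Gather the ancestry relations over $I$, and the comparisons of $X_i$ with $X_j$ over $I\times I$. Given an ewf graph $W$, gather the comparisons of $X_i$ with $W$ over $I$. Lemma 2.2(b) now applies. ∎

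**Lemma 2.4.** If $N$ is an NNO, then $(N,<)$ is tame.

*Proof.* We have primitive recursion and bounded induction. So $(N,<)$ is ewf, with ancestry relation $\le$.

Let $W$ be ewf. Call $w\in W$ *zero* if it has no children. Write $w=v^+$ if its children are exactly $v$ and the children of $v$. In that case $w$ determines $v$: otherwise-possible cycles $v\prec v'\prec v$ do not occur, since the set of nodes lying on no such cycle is inductive.

Call $w$ *good* if it is zero or of the form $v^+$, and $z\prec y\prec w$ always implies $z\prec w$. Let $F$ be the set of good nodes all of whose children are good. Then $F$ is an initial segment. It contains any zero node, and it contains $w$ whenever $w=v^+$ with $v\in F$.

Define $p:F\to F$ by $p(w)=w$ if $w$ is zero, and $p(v^+)=v$. This function is total, so it can be iterated. Let $R(n,w)$ mean that $w\in F$ and $n$ is the least number with $p^n(w)$ zero. Then
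$$R(0,w)\iff w\text{ is zero},\qquad R(n+1,w)\iff\exists v\,(w=v^+\wedge R(n,v)).$$
Induction on $n$ shows that at most one $w$ satisfies $R(n,w)$, and that $R\subseteq\Phi(R)$.

By this uniqueness, $\Phi(R)(n,w)$ implies that the children of $w$ are exactly the $z$ with $R(m,z)$ for some $m<n$. Suppose $\Phi(R)(n,w)$. If $n=0$, then $w$ is zero. If $n=k+1$, there is $v\prec w$ with $R(k,v)$. Applying the description of children to both $v$ and $w$ gives $w=v^+$. In either case $R(n,w)$, so $R$ is a comparison. ∎

**Lemma 2.5.** Under each of the hypotheses (i)–(iv) of Theorem 1(b), every ewf graph is tame.

*Proof.* Let $X$ and $W$ be ewf.

(i), (ii). Define $x\le y$ to mean that $x$ lies in every initial segment containing $y$. Define $R(x,w)$ to mean that some bisimulation relates $x$ to $w$. Either hypothesis lets us form these relations, and $R$ is the greatest bisimulation.

(iii). Local exponentials make quantification over finite paths bounded. So reachability defines an ancestry relation. They also let us form the relation $R(x,w)$: "some isomorphism ${\downarrow}x\to{\downarrow}w$ sends $x$ to $w$". This is a bisimulation, and it contains every bisimulation by Lemma 2.1(b).

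(iv). We show by induction on $y$ that a least initial segment containing $y$ exists. For the step, gather these segments over the children of $y$ and use the right side of (1). Gathering over all $y$ then gives an ancestry relation.

Next we show by induction on $x$ that ${\downarrow}x$ has a comparison $R_x$ with $W$. Gather the $R_z$ for $z\prec x$. They agree on overlaps by uniqueness, so their union $R$ is a comparison of $D=\bigcup_{z\prec x}{\downarrow}z$ with $W$. All children of nodes of ${\downarrow}x$ lie in $D$. As in Lemma 2.2(d), $\Phi(R)$ is therefore a comparison of ${\downarrow}x$ with $W$. Finally, gather all the $R_x$ and take their union. ∎

## 3. Proof of Theorem 1

A set of $\mathbb V^*$ is a pair $(X,x)$ with $X$ tame and $x\in X$. We define:

* $(X,x)=(Y,y)$ if some bisimulation relates $x$ to $y$;
* $(X,x)\in(Y,y)$ if $(X,x)=(Y,y')$ for some $y'\prec y$.

Equality is an equivalence relation, and membership respects it. For a node $a$, write $|a|$ for its set of children. We use four facts.

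**(F1)** A simulation $f:X\to Y$ of tame graphs gives $(X,x)=(Y,f(x))$. By Lemma 2.2(c), finitely many sets can therefore be represented in one tame graph. That graph can be taken to extend any given tame graph.

**(F2)** Within one tame graph $X$, equality and membership of nodes are $=$ and $\prec$, by Lemma 2.1(b). Every member of a node is represented by a node. Hence a $\Delta_0$ formula with parameters in $X$ holds in $\mathbb V^*$ exactly when it holds in $(X,\prec)$. The latter is a bounded structural formula.

**(F3)** By Lemma 2.2(d), each subset of a tame graph is the set of members of a set of $\mathbb V^*$. Applying that lemma twice, each family $(A_i)_{i\in I}$ of subsets gives a set of $\mathbb V^*$ whose members are exactly the sets determined by the $A_i$.

**(F4)** For nodes $a,b$, Lemma 2.2(d) gives a tame extension $Y$ and a function $|a|\times|b|\to Y$ sending $(u,v)$ to its Kuratowski pair. By (F1)–(F3), material subsets of $a$ correspond exactly to subsets of $|a|$, and material relations from $a$ to $b$ correspond exactly to subsets of $|a|\times|b|$. Every structural family of such relations gives a material set of relations.

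In particular, $a\mapsto|a|$ is a fully faithful functor from $\mathrm{Set}(\mathbb V^*)$ to the ambient category, and it preserves and reflects surjections. Its essential image consists of the sets that embed in tame graphs.

**The axioms of B.** Extensionality follows from (F1) and (F2). Empty set, pairing, union, $\Delta_0$-separation and (Rud) follow from (F1)–(F3) by bounded separation.

For foundation, let $\varphi$ be a $\Delta_0$ formula satisfying the hypothesis of $\in$-induction. Represent its parameters and any given set in one tame graph $X$. Then $\{x\in X:\varphi(x)\}$ exists and is inductive, so it is all of $X$.

For the transitive closure of $a\in X$, apply (F3) to $D=\bigcup_{x\prec a}{\downarrow}x$. The resulting set is transitive and includes $a$. If $t$ is another such set, then $\{x\in X:(X,x)\in t\}$ exists by (F1) and (F2). It is an initial segment including $|a|$, so it includes $D$.

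**Infinity and induction.** By Lemma 2.4 and (F3), there is a set $\omega$ whose members are the nodes of $(N,<)$. The node $0$ is empty, and the node $n+1$ is $n\cup\{n\}$. If $z$ contains $\emptyset$ and is closed under successor, then $\{n:(N,n)\in z\}$ exists by (F1) and (F2), and so equals $N$. Thus $\omega\subseteq z$. Full induction transfers by applying it to the translation of $\varphi((N,n))$.

**Exponentiation, fullness and power set.** Apply (F3) and (F4) to, respectively, the family of all functions $|a|\to|b|$, a full family of total relations, and the family of all subsets of $|a|$.

**Separation, logic and set-induction.** For separation, apply structural separation on $|a|$ to the translated formula, then use (F3). Classical logic transfers because the translation preserves connectives. Booleanness gives $\Delta_0$ excluded middle by (F2). For set-induction, apply extensional well-founded induction on $X$ to the translation of $\varphi((X,x))$.

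**Choice.** If all members of $a$ are inhabited, the projection $\{(u,v):v\prec u\prec a\}\to|a|$ is surjective. A section gives a material choice function by (F4).

**Collection.** Suppose $\forall u\in a\,\exists y\,\varphi(u,y)$ holds in $\mathbb V^*$. Structural collection gives a surjection $p:I\to|a|$ and a family of pointed tame graphs $(Y_i,y_i)$ with $\varphi(p(i),(Y_i,y_i))$. Since RC holds, Lemma 2.3 gives a simulation $f$ from $\coprod_iY_i$ to a tame graph. Apply (F3) to $\{f(y_i):i\in I\}$.

**Replacement.** Suppose in addition that $y$ is unique. Require of a witness $(Y,y)$ that $Y={\downarrow}y$; such witnesses exist by Lemma 2.2(a). Two witnesses for the same $u$ are related by a bisimulation. By Lemma 2.1(b), this is an isomorphism of pointed graphs, and it is the only one. So RC provides a family of witnesses over $|a|$, and we finish as for collection.

This proves (a).

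**Mostowski's principle.** Assume that every ewf graph is tame. By (F4), a material well-founded extensional relation on $a$ makes $|a|$ into an ewf graph $Y$. By (F3) there is a transitive set $t$ whose members are the nodes of $Y$. By (F4), the identity $|a|\to|t|$ gives the required material isomorphism. With Lemma 2.5, this proves (b).

Finally, in case (iii) every ewf graph is tame, and ${\downarrow}x$ is the set of nodes having a path to $x$. Each $(X,x)$ equals the accessible pointed graph $({\downarrow}x,x)$. By the argument for replacement, equality of such graphs is isomorphism. Equality and membership are therefore those of $\mathbb V$, which proves (c). ∎

## 4. Proof of Theorem 2

### Part (a)

Assume the structural theory. By §3, $\mathbb V^*$ satisfies B, Mostowski's principle and the selected material axioms. The functor $a\mapsto|a|$ is fully faithful and essentially surjective.

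Conversely, let $W$ satisfy B and Mostowski's principle. The proof in [S, 3.7, 4.3] that $\mathrm{Set}(W)$ satisfies HP uses one axiom outside B, namely limited $\Delta_0$-replacement. It is used only to form sets of unordered pairs and sets of equivalence classes. Both are instances of (Rud).

Apart from infinity, which we treat below, the selected axioms pass from $W$ to $\mathrm{Set}(W)$ by the proofs of [S, 3.7, 6.1, 6.2, 6.4, 6.5, 7.9]. The set of fibres used there for choice again exists by (Rud). We do not need local exponentials, and [S, 6.4] uses exponentiation only to know that $\omega$ is an NNO.

Every set is included in a transitive set, which is an ewf graph by foundation. If $\pi$ and $\pi'$ are isomorphisms from ewf graphs onto transitive sets, then $\pi(x)=\pi'(y)$ defines a comparison. Tameness therefore follows from the next claim.

**Claim.** In $W$, every well-founded graph $Z$ has an ancestry relation.

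We first show that every $A\subseteq Z$ lies in a least initial segment. Choose a transitive set $t\supseteq Z$. Let $Z'=\{z':z\in Z\}$ be a copy of $Z$, and make $G=t+\{*\}+Z'+Z$ a graph as follows.

* The summand $t$ carries $\in$.
* The children of $*$ are all the nodes of $t$.
* The children of $z'$ are $*$ and the copy of $z$ in $t$.
* The children of $z$ in the last summand are $z'$ and its original children in $Z$.

An inductive subset contains each of the four summands in turn, so $G$ is well-founded.

Nodes in different summands have different children. Indeed, exactly the nodes of $Z'$ have $*$ as a child, and exactly those of the last summand have a child in $Z'$. A node of $t$ is a child of $*$ but not of itself. Within each summand, a node is plainly determined by its children. So $G$ is ewf.

By Mostowski's principle and transitive closures, there is a least initial segment $D$ of $G$ including the copy of $A$ in the last summand. For each initial segment $J$ of $Z$, the set $t+\{*\}+Z'+J$ is an initial segment of $G$. Hence the part of $D$ in the last summand is the least initial segment of $Z$ including $A$.

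Apply this to the diagonal of the well-founded graph $Z\times Z$ with edges $(y,x')\prec(y,x)$ for $x'\prec x$. Let $D$ be the resulting initial segment. Each fibre $D_y$ is an initial segment containing $y$. If $J$ is another, then $\{(v,x):v=y\to x\in J\}$ is an initial segment including the diagonal, so $D_y\subseteq J$. This proves the claim.

Now suppose $W$ satisfies infinity. Then $\omega$ satisfies $\Delta_0$-induction, and successor is injective by foundation. Given $g:C\to C$, give $\omega\times C$ the edges $(n,g(c))\prec(n+1,c)$. This graph is well-founded, so it has an ancestry relation.

By (1) and induction, each $(n,c)$ has a unique $h(n,c)$ with $(0,h(n,c))\le(n,c)$. We have $h(0,c)=c$ and $h(n+1,c)=h(n,g(c))$. Another induction gives $h(n+1,c)=g(h(n,c))$. This provides recursion with parameters, and uniqueness follows by induction. So $\omega$ is an NNO.

Finally, send $(X,x)$ to $\pi(x)$, where $\pi$ is a transitive collapse of $X$. Since $\pi(x)=\pi'(y)$ defines the greatest bisimulation, this map is well defined and preserves and reflects equality and membership. It is onto by transitive closures. Hence $\mathbb V^*(\mathrm{Set}(W))\cong W$.

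### Part (b)

We use two standard facts. Over $\mathsf{ACA}_0$, the theory $\mathsf{ATR}_0$ is equivalent to the statement that, of any two countable well-orderings, one is isomorphic to an initial segment of the other [Si, V.6.8]. Also, $\mathsf{ATR}_0$ is finitely axiomatizable and proves the consistency of $\mathsf{ACA}_0$ [Si, §VIII.1].

By (a), the material theory in (b) interprets classical HP with an NNO in which all ewf graphs are tame. There $N$ and its subsets satisfy $\mathsf{ACA}_0$. The comparison of two well-orderings is an isomorphism between initial segments. These cannot both be proper, since $R=\Phi(R)$ would relate the least omitted elements. So the material theory interprets $\mathsf{ATR}_0$.

The structural theory in (b) is interpretable in $\mathsf{ACA}_0$, using subsets of $\mathbb N$ and the functions between them. Least representatives provide quotients and sections.

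An interpretation as in (b) would therefore interpret $\mathsf{ATR}_0$ in $\mathsf{ACA}_0$. Then $\mathsf{ATR}_0$ would prove its own consistency, contrary to Gödel's theorem. ∎

## 5. Presentation does not transfer: Theorem 3(a)

We work in ZFC. Let $\mathcal A$ be a small category of all finite sets $c$ equipped with an involution $\sigma$ and a $\sigma$-invariant colouring $c\to\omega$. Morphisms preserve $\sigma$ and colours. This category has an initial object $\emptyset$ and pushouts.

Put $\mathcal E_c=[c/\mathcal A,\mathbf{Set}]$. For $f:c\to d$, let $h_f\in\mathcal E_c$ be the functor represented by $f$, and let $f^*:\mathcal E_c\to\mathcal E_d$ be restriction.

These categories form a Kripke model; this is the stack semantics [S′] of a presheaf topos. At stage $c$, the variables range over $\mathcal E_c$. Equality, $\wedge$, $\vee$ and $\exists$ are evaluated at $c$, while $\to$ and $\forall$ range over all $f:c\to d$. Forcing is definable for each formula and is sound for intuitionistic logic.

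### The structural axioms are forced

Under the equivalence $\mathcal E_d\simeq\mathcal E_c/h_f$, the functor $f^*$ is pullback. So it preserves limits, colimits, power objects and the NNO. A diagram is therefore forced to have one of these universal properties exactly when it has it. Hence the axioms of a topos with NNO are forced.

The elements of $f^*X$ are the members of $X(f)$. So a monomorphism forced to contain all elements is an isomorphism. Evaluation at $1_c$ preserves epimorphisms, unions and the initial object. This gives the other three parts of well-pointedness.

For separation, use the subfunctor $S(f)=\{x\in X(f):d\Vdash\varphi(x)\}$.

For collection of sets, suppose $c\Vdash\forall u\in U\,\exists Y\,\varphi(u,Y)$. For each $f:c\to d$ and $u\in U(f)$, choose a witness $Y_{f,u}\in\mathcal E_d$. Put
$$I=\coprod_{f,u}h_f,\qquad A(g)=\coprod_{f,u}\ \coprod_{k:\,kf=g}Y_{f,u}(k).$$
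The canonical map $I\to U$ is epic. The fibre of $A\to I$ over $(f,u,k)$ is $k^*Y_{f,u}$, which is a witness by persistence of forcing. The rest of collection follows from separation in a topos [S, 7.1].

Every object of $\mathcal E_c$ is covered by a sum of representables. The restriction $g^*h_f$ is represented by the pushout of $f$ along $g$. So such a sum remains projective at all later stages, and "enough projectives" is forced.

### A material set without a projective cover

Call a set *pure* if it embeds in an ewf graph. In a topos with NNO, §3 shows that the pure sets are those isomorphic to some $|a|$ with $a$ in $\mathbb V$. They include $1$ and are closed under subsets, products and power objects.

Call a pure set $P$ *pure-projective* if every surjection from a pure set onto $P$ splits. This is projectivity in $\mathbb V$. By taking pullbacks, maps out of such a $P$ lift through all surjections between pure sets.

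Let $T\in\mathcal E_\emptyset$ be the underlying-set functor and put $Q=T/\sigma$. We use the same letters for their restrictions.

**Lemma 5.1.** $Q$ embeds in $\mathcal P\Omega=\mathcal P\mathcal P(1)$.

*Proof.* For $t,y\in c$, let $[t=y]\in\Omega(c)$ be the set of morphisms out of $c$ that identify $t$ and $y$. An element of $(\mathcal P\Omega)(c)$ is a subfunctor of $\Omega$ on $c/\mathcal A$. Define a natural map $e:T\to\mathcal P\Omega$ by
$$e(t)(k:c\to d)=\{[k(t)=y]:y\in d\}.$$
Since $[\sigma t=\sigma y]=[t=y]$, we have $e(\sigma t)=e(t)$.

Suppose $t'\in c\setminus\{t,\sigma t\}$. Let $d=c+\{x,\sigma x\}$, where the new orbit has two elements and the colour of $t$. Let $r:d\to c$ be the retraction with $r(x)=t$.

If $e(t)=e(t')$, then $[t=x]=[t'=y]$ for some $y\in d$. As $r\in[t=x]$, we get $r(y)=t'$, which forces $y=t'$. Then $1_d\in[t'=y]=[t=x]$, which is false. So the image of $e$ is $Q$. ∎

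Thus $Q$ corresponds to a subset of $\mathcal P\mathcal P(1)$ in $\mathbb V$. It remains to show that no stage $c$ forces the existence of a surjection $p:P\to Q$ with $P$ pure-projective. Suppose that $c$ does.

Choose a colour $n$ not occurring in $c$. Let $\tau_d:d\to d$ act as $\sigma$ on colour $n$ and as the identity elsewhere. This is a natural automorphism of the identity functor of $c/\mathcal A$. It induces an automorphism $\tau^X$ of each $X\in\mathcal E_c$, and these commute with all morphisms.

In particular, $\tau^X$ preserves every graph structure on $X$. By Lemma 2.1(b) and soundness, it is the identity if $X$ is forced to be ewf. Since $P$ embeds in such an $X$, we have $\tau^P=1$.

Let $T_n\subseteq T$ and $Q_n\subseteq Q$ be the parts of colour $n$. In $\mathcal E_c$, the functor $T_n$ is represented by adjoining to $c$ a two-element orbit of colour $n$. So $T_n\to Q$ lifts through $p$ to a map $s:T_n\to P$. Now $s\sigma=s\tau^{T_n}=\tau^Ps=s$. Hence $s$ descends to a map
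$$\bar s:Q_n\to P\quad\text{over }Q.$$

Pass to the stage $d=c+\{a,\sigma a\}$, with a new two-element orbit of colour $n$. Let $B\in\mathcal E_d$ be the image of
$$T\to Q\times\Omega,\qquad t\mapsto(\bar t,[t=a]),$$
where $\bar t$ is the orbit of $t$. Then $B$ is forced to be pure, and $B\to Q$ is surjective. So $p$ lifts to a map $\ell:P\to B$ in $\mathcal E_d$. The composite $\ell\bar s$ is a section of $B\to Q$ over $Q_n$.

Evaluate this section at $d'=d+\{x,\sigma x\}$, with another such orbit. The fibre of $B(d')$ over $\bar x$ consists of
$$(\bar x,[x=a])\quad\text{and}\quad(\bar x,[\sigma x=a]).$$
These are distinct, as the retraction $x\mapsto a$ shows. The automorphism of $d'$ that fixes $d$ and swaps $x$ with $\sigma x$ fixes $\bar x$ and interchanges these two elements. This contradicts naturality of $\ell\bar s$. ∎

## 6. RC does not imply collection: Theorem 3(b)

We combine a Fraenkel permutation model [J, Ch. 4] with the familiar device of restricting which atoms may occur in a set; see [Y].

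Work in ZFC with a set of atoms partitioned into countably infinite blocks $A_i$ $(i\in\omega)$. Write $A_K=\bigcup_{i\in K}A_i$. Let $G$ be the group of permutations of the atoms that preserve each block and move only finitely many atoms. A set $E$ of atoms *supports* $x$ if its pointwise stabilizer $\mathrm{Fix}(E)\le G$ fixes $x$. Let $\mathcal N$ be the permutation model of hereditarily finitely supported objects.

For finite $K\subseteq\omega$, let $\mathcal N_K$ consist of the $x\in\mathcal N$ such that all atoms in the transitive closure of $\{x\}$ lie in $A_K$. Put $\mathcal M=\bigcup_K\mathcal N_K$, and let $\mathcal S$ be its category of sets.

Each $\mathcal N_K$ contains $\omega$ and is closed under the products, subsets and power sets of $\mathcal N$. So $\mathcal S$ is a classical well-pointed topos with NNO. It satisfies separation: since $G$ preserves $\mathcal M$, a definable subset is supported by any common support of the parameters.

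Each $x\in\mathcal N$ has a least finite support $\operatorname{supp}(x)$. Indeed, let $E$ and $F$ be finite supports, and let $a,b\notin E\cap F$ be distinct atoms of one block. For a fresh $c$ in that block, $(a\,b)=(a\,c)(b\,c)(a\,c)$, and each factor fixes $E$ or $F$. Hence $E\cap F$ supports $x$.

We have $\operatorname{supp}(gx)=g\operatorname{supp}(x)$. If $x\in\mathcal N_K$, then $\operatorname{supp}(x)\subseteq A_K$, because $gx$ depends only on the restriction of $g$ to $A_K$.

**Lemma 6.1.** Let $K,L,L'$ be pairwise disjoint finite sets. Suppose $X\in\mathcal N_{K\cup L}$ is isomorphic in $\mathcal S$ to some $X'\in\mathcal N_{K\cup L'}$. Then $X$ is isomorphic to a set in $\mathcal N_K$.

*Proof.* Let $E$ be a finite support of a bijection $h:X\to X'$. For $x\in X$, the set $\operatorname{supp}(x)$ lies both in $A_{K\cup L}$ and in $E\cup\operatorname{supp}(h(x))$. So it lies in $E\cup A_K$.

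In the ambient universe, choose representatives $x_\alpha$ of the $\mathrm{Fix}(E)$-orbits of $X$, indexed by ordinals. Let $s_\alpha$ be a tuple enumerating $\operatorname{supp}(x_\alpha)\setminus E\subseteq A_K$. Define
$$j(x)=\{(\alpha,gs_\alpha):g\in\mathrm{Fix}(E),\ gx_\alpha=x\}.$$
Each $j(x)$ is nonempty. For $g,g'\in\mathrm{Fix}(E)$, the equation $gs_\alpha=g's_\alpha$ implies $gx_\alpha=g'x_\alpha$. So $j$ is injective. It is also $\mathrm{Fix}(E)$-equivariant, so $j\in\mathcal M$ and $j[X]\in\mathcal N_K$. ∎

**RC holds.** Suppose that each $u\in U$ has a witness $\Theta$ to $\varphi(u,\Theta)$, unique up to unique isomorphism. Choose $K$ such that $U$ and all parameters lie in $\mathcal N_K$.

Fix $u$ and a witness $\Theta\in\mathcal N_{K\cup L}$ with $L\cap K=\emptyset$. Let $\pi$ swap the blocks indexed by $L$ with fresh blocks and fix all other atoms. It normalizes $G$, so it is an automorphism of $\mathcal M$, and it fixes $\mathcal N_K$ pointwise. Thus $\pi\Theta$ is also a witness, and $\Theta\cong\pi\Theta$. Apply Lemma 6.1 to each set of $\Theta$ and transport the functions. This gives a witness in $\mathcal N_K$.

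Choose a rank $\alpha$ below which every $u$ has a witness in $\mathcal N_K$. Let $H$ be the set of all pairs $(u,\Theta)$ with $\Theta$ such a witness of rank below $\alpha$. Any common support of $U$ and the parameters supports $H$, so $H\in\mathcal N_K$.

For each set variable $X$ of the context, form the set of triples $(u,\Theta,x)$ with $(u,\Theta)\in H$ and $x\in X^\Theta$. Identify triples over the same $u$ along the unique isomorphisms of witnesses. By uniqueness these isomorphisms compose correctly, so each $X^\Theta$ maps bijectively to the fibre of the quotient over $u$.

The functions of the contexts commute with the isomorphisms, so they descend to the quotients. The result is a family of witnesses over $U$. It is supported by any common support of $H$ and the parameters, and it lies in $\mathcal N_K$.

**Collection fails.** In $\mathcal S$, call $X$ and $Y$ *orthogonal* if every relation $R\subseteq X\times Y$ has only finitely many distinct fibres $R_x\subseteq Y$. Distinct blocks $A_i,A_j$ are orthogonal. For if $E$ supports $R$, transpositions show that $R_x$ is the same for all $x\in A_i\setminus E$.

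Let $\varphi(n,X)$ say that there is a function $X\to\{0,\dots,n-1\}$ whose $n$ fibres are infinite and pairwise orthogonal. A union of $n$ blocks is a witness. Collection of sets would give a single set, in some $\mathcal N_K$, that includes a witness for every $n$. In particular, $\mathcal N_K$ would contain $|K|+2$ pairwise orthogonal infinite sets.

Let the finite set $E$ support each of them. Each of these sets has at least one of the following $|K|+1$ properties:

* all its elements are supported by $E$;
* for a specified $b\in K$, some element has support meeting $A_b\setminus E$.

So two of the sets, $X$ and $Y$, share a property. If it is the first, every ambient subset of $X\times Y$ lies in $\mathcal M$. An infinite partial bijection then contradicts orthogonality.

Otherwise they share some $b$. Put $s(z)=\operatorname{supp}(z)\cap(A_b\setminus E)$ and
$$R=\{(x,y)\in X\times Y:s(x)\cap s(y)\ne\emptyset\}.$$
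This relation is supported by $E$. Choose disjoint infinite sets $C_m\subseteq A_b\setminus E$ and points $a_m\in C_m$, for $m\in\omega$. Moving elements by $\mathrm{Fix}(E)$, we find $x_m\in X$ and $y_m\in Y$ such that $s(x_m)$ and $s(y_m)$ are subsets of $C_m$ containing $a_m$.

Then $R(x_m,y_k)$ holds exactly when $m=k$. So $R$ has infinitely many fibres, a contradiction. ∎

## 7. Material replacement does not imply RC: Theorem 3(c)

We use a two-node Kripke model obtained by gluing, and Friedman's translation [F]. For earlier uses of Kripke models in comparing replacement with collection, see [FS, G].

Suppose $\mathrm{IZF}_R$ proves the instance of RC described below. The proof uses finitely many axioms, all of them theorems of ZF. By reflection, ZFC proves that some countable transitive set $M$ satisfies these and any further fixed finite part of ZF. We may thus assume that $M$ contains $\omega$ and is closed under pairs, unions, products and ranks, and that $\lambda=M\cap\mathrm{Ord}$ is closed under addition. We derive a contradiction in ZFC.

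### The model

By recursion on $x\in M$, put
$$D_x=\Big\{(S,x):S\subseteq\bigcup_{y\in x}D_y\Big\},\qquad D=\bigcup_{x\in M}D_x.$$
Here $S$ ranges over all subsets in the ambient universe. For $a=(S,x)$, write $a_0=S$ and $a_1=x$.

The model has nodes $0<1$. Node $1$ is $(M,\in)$. Node $0$ has domain $D$, and $0\Vdash a\in b$ means $a\in b_0$. Equality is identity at each node, and the transition map is $a\mapsto a_1$.

**Lemma 7.1.** Every axiom of $\mathrm{IZF}_R$ that is true in $M$ is forced at $0$.

*Proof.* Forcing at $1$ is truth in $M$. If $0$ forces that $a$ and $b$ have the same members, then $a_0=b_0$ and $a_1=b_1$. This gives extensionality.

Let $\theta(y)$ have parameters in $D$, and suppose that $x=\{y\in M:1\Vdash\theta(y)\}$ belongs to $M$. By persistence, $(\{b\in D:0\Vdash\theta(b)\},x)$ belongs to $D$. It is forced to be $\{y:\theta(y)\}$. This gives empty set, pairing, union, power set and separation. It also gives replacement, since a hypothesis forced at $0$ is true in $M$.

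For infinity, put $\check n=(\{\check m:m<n\},n)$. Then $\check\omega=(\{\check n:n\in\omega\},\omega)$ is forced to be the least set containing $\emptyset$ and closed under successor. Set-induction follows by induction on rank in $M$, and then on the rank of $a_1$ for $a\in D$. ∎

At node $0$, a relation from $a$ to $b$ amounts to a pair of relations. One is an arbitrary $r_0\subseteq a_0\times b_0$. The other is a relation $r_1\subseteq a_1\times b_1$ in $M$ containing the image of $r_0$. The relation is forced to be a function, or a bijection, exactly when both components are.

Since $M$ is countable, induction on $\alpha$ gives
$$\Big|\bigcup\{D_x:\operatorname{rank}x<\alpha\}\Big|\le\beth_\alpha.$$
Consequently,
$$\text{every }a\in D\text{ satisfies }|a_0|\le\beth_\alpha\text{ for some }\alpha<\lambda.\tag{2}$$

In the other direction, let $V_\alpha$ be the ambient cumulative hierarchy. Define an injection $e:V_\lambda\to D$ by $e(v)=(\{e(w):w\in v\},\operatorname{rank}v)$. For $\alpha<\lambda$, the map $v\mapsto(\{e(w):w\in v\},\alpha)$ injects $V_\alpha$ into $D_\alpha$. Hence
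$$\text{for each }\alpha<\lambda\text{ there is }X\in D\text{ with }X_1=\{\alpha\}\text{ and }|X_0|=|V_\alpha|.\tag{3}$$

### The instance of RC

Choose a well-ordering $\lhd$ of $\omega$ of type $\lambda$, and let $\alpha_n$ be the position of $n$. Let $\psi(n)$ be the following second-order statement about a structure $(\omega,\lhd;X,E)$.

> $E$ is extensional, and there is a function $r:X\to\{m:m\lhd n\}$ with two properties. First, $xEy$ implies $r(x)\lhd r(y)$. Second, for every $m\lhd n$, every subset of $\{x:r(x)\lhd m\}$ is the set of $E$-predecessors of some $y$ with $r(y)\unlhd m$.

In full second-order semantics, $\psi(n)$ holds exactly when $(X,E)\cong(V_{\alpha_n},\in)$. In one direction, take $r$ to be given by rank. In the other, induction on $m\unlhd n$ shows that the transitive collapse maps $\{x:r(x)\lhd m\}$ onto $V_{\alpha_m}$.

Regard $\lhd$ as a relation on $\check\omega$, with $0$-component $\lhd$ and $1$-component $\omega\times\omega$. Let $p$ be the statement that the parameter $(\emptyset,\{\emptyset\})\in D$ is inhabited. It is forced at $1$ and not at $0$.

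Read $\psi$ as a structural formula, with second-order quantifiers ranging over relations. Let $\psi^p$ result from replacing each atomic subformula $\theta$ of $\psi$, including $\bot$, by $\theta\vee p$.

Suppose $X_1\neq\emptyset$. Then node $1$ forces every translated formula, because $p$ holds there and all quantifier domains are nonempty. At node $0$, every relation on the $0$-components is available: take its $1$-component to be full. Induction on formulas therefore gives
$$0\Vdash\psi^p(n)\iff(\omega,\lhd;X_0,E_0)\models\psi(n).$$

Let $\varphi(n,X,E)$, for $E\subseteq X\times X$, be the formula
$$\big(p\to(X\text{ has exactly one element and }E=X\times X)\big)\ \wedge\ \psi^p(n).$$
At node $1$, its witnesses are the singletons with the full relation. These exist and are unique up to unique isomorphism.

At node $0$, its witnesses are the $(X,E)$ whose $1$-component is such a singleton and whose $0$-component is isomorphic to $(V_{\alpha_n},\in)$. They exist by (3). Between two of them there is exactly one isomorphism on each component. These two isomorphisms are compatible, since the $1$-components are singletons.

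Thus $0$ forces the hypothesis of RC for $\varphi$ over $\check\omega$. By Lemma 7.1 and our assumption, it forces the conclusion. We obtain $a\in D$ with a map to $\check\omega$ whose fibre over each $\check n$ carries a witness.

It follows that $|a_0|\ge|V_\beta|$ for every $\beta<\lambda$. For each $\alpha<\lambda$, taking $\beta=\omega+\alpha+1$ gives $|a_0|\ge\beth_{\alpha+1}$. This contradicts (2). ∎
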